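\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tbX}{\tilde{\mathbf{X}}}
\newcommand{\hU}{\hat{U}}

\begin{document}

\title{A Direct Proof that Prediction Attains the\\
Gaussian Rate-Distortion Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zamir, Kochman and Erez showed that the quadratic rate-distortion
function of a stationary Gaussian source equals the scalar mutual
information across the noise channel of a pre/post filtered
prediction loop. The known proofs pass through the water-filling
integral, which is obtained from the eigenvalue asymptotics of
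Toeplitz matrices. We give a short proof from the definition of the
rate-distortion function. We add to the source an independent noise
that raises the valleys of its spectrum to the water level. The sum
has the same law as the output of the loop, and its Shannon lower
bound is exactly the scalar mutual information. The proof needs no
eigenvalues and no spectral factorization, and it yields the
water-filling integral and the Kolmogorov--Szeg\H{o} formula as
by-products.
\end{abstract}

\section{Introduction}

Differential pulse code modulation (DPCM) removes the memory of a
source by predicting each sample from earlier reconstructions
\cite{Jayant}. Zamir, Kochman and Erez \cite{ZKE} proved that, for a
Gaussian source, this structure loses nothing at any distortion
level. If the loop is placed between suitable filters, and its
quantizer is replaced by additive white Gaussian noise, then the
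\emph{scalar} mutual information across the noise channel equals the
rate-distortion function (RDF) of the source. We prove this theorem in
full, using only data processing, the chain rule, convexity of mutual
information, and the maximum-entropy property of the Gaussian law.

\subsection*{The Rate-Distortion Function and the Water Level}

Let $\{X_n\}$ be a real, zero-mean stationary source with power
spectrum $S=S(e^{j2\pi f})$ and variance
$\sigma_X^2=\int S\,df\in(0,\infty)$. Frequency integrals run over
$[-1/2,1/2]$, and logarithms are natural. The RDF is defined by
\begin{equation}\label{def}
R(d)=\lim_{n\to\infty}R_n(d),\quad
R_n(d)=\frac1n\inf I(X_1^n;\tX_1^n),
\end{equation}
the infimum being over channels with
$E\|X_1^n-\tX_1^n\|^2\le nd$. For $d>0$ it is finite, since adding
white noise of variance $d$ is an admissible channel. It is convex,
since mutual information is convex in the channel and distortion is
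linear in it. Hence $R$ is continuous on $(0,\infty)$.

The \emph{water level} of a distortion $D$ is a number $\theta>0$
with\footnote{By continuity, $\theta$ exists whenever
$0<D<\sigma_X^2$. At $D=\sigma_X^2$ one may need $\theta=\infty$. That
case is trivial: the filters below vanish, and all rates are zero.}
\begin{equation}\label{level}
\int\min\{S,\theta\}\,df=D .
\end{equation}
We use (\ref{level}) only to name the parameter $\theta$. No
optimality property of water-filling is assumed.

\subsection*{Earlier Proofs}

Two classical theorems lie behind the treatment in \cite{ZKE}. The
first is the water-filling formula for a Gaussian source,
\begin{equation}\label{wf}
R(D)=\int\frac12\log\frac{\max\{S,\theta\}}{\theta}\,df .
\end{equation}
Its standard proof diagonalizes the covariance of a block, optimizes
the allocation of distortion among the eigenvectors, and applies
Szeg\H{o}'s theorem on the distribution of Toeplitz eigenvalues
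\cite{Gallager,Berger,GS}. The second is the Kolmogorov--Szeg\H{o}
formula for the one-step prediction error \cite{GS},
\begin{equation}\label{ks}
\inf_{L,\{a_i\}}E\Bigl(X_n-\sum_{i=1}^La_iX_{n-i}\Bigr)^2
=\exp\int\log S\,df .
\end{equation}

There are two proofs in \cite{ZKE}. The one in its Section~III
identifies the scalar mutual information with the information rate of
a filtered noise channel, and then quotes the fact that this channel
realizes (\ref{wf}) \cite{Gallager,Berger,ZF}. The one in its
Section~IV, the shortest we know of, evaluates the scalar mutual
information by applying (\ref{ks}) to the output of the loop, and
compares the result with (\ref{wf}). This takes only a few lines, but
the work is done by the two quoted theorems. Among later papers,
Ordentlich and Erez \cite{OE} analyze arbitrary prediction filters for
flat band-limited sources and refer to \cite{ZKE} for optimality.
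Dikshtein, Weinberger and Shamai \cite{DWS} adapt the scheme to the
information bottleneck, again starting from Szeg\H{o}'s theorem.

\subsection*{Filling the Valleys of the Spectrum}

The two sides of the theorem can be compared without evaluating
either. The natural tool is the Shannon lower bound (SLB)
\cite{Shannon,Berger}, but it is loose once the spectrum dips below
the water level. We therefore add to the source an independent
Gaussian noise with spectrum $\max\{\theta-S,0\}$, which fills the
dips. The sum has the law of the loop output, and a reconstruction of
the source with distortion $D$ is a reconstruction of the sum with
distortion exactly $\theta$. The SLB of the sum is then the required
converse. The opposite inequality is data processing.

The system, the theorem, and the observation that the loop output has
spectrum $\max\{S,\theta\}$ are all from \cite{ZKE}. An auxiliary noise
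added to the source appears in Ozarow's converse for multiple
descriptions \cite{Ozarow}. Altering a Gaussian problem until a simple
bound becomes tight is the idea of ``enhancement'' \cite{WSS}. Our
contribution is the choice of noise above and the resulting proof,
which we have not found in the literature.

Section~\ref{main} states the theorem and Section~\ref{proofsec}
proves it. Section~\ref{props}, which the proof does not need, shows
that (\ref{wf}) and (\ref{ks}) follow from the same argument.

\section{Main Result}\label{main}

The system of \cite{ZKE} has a pre-filter $H_1$, a prediction loop,
and a post-filter $H_2$. The filters are real, and satisfy
\begin{equation}\label{filters}
|H_1|^2=G=\begin{cases}1-\theta/S,& S>\theta,\\
0,& S\le\theta,\end{cases}
\qquad H_2=H_1^* .
\end{equation}
The phase of $H_1$ is free. As usual, filtering is meant in mean
square, so an output sample is a mean-square limit of finite linear
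combinations of input samples.

The pre-filter maps $\{X_n\}$ to $\{U_n\}$. With
$V_n^-=(V_{n-1},V_{n-2},\ldots)$ and a prediction function $g$, the
loop computes
\begin{equation}\label{loop}
\begin{aligned}
\hU_n&=g(V_n^-), & Z_n&=U_n-\hU_n,\\
Zq_n&=Z_n+N_n,\quad & V_n&=\hU_n+Zq_n ,
\end{aligned}
\end{equation}
where the $N_n$ are i.i.d.\ $\mathcal N(0,\theta)$ and independent of
the source. The post-filter maps $\{V_n\}$ to the reconstruction
$\{Y_n\}$. The prediction cancels in (\ref{loop}), so for every $g$
\begin{equation}\label{dpcm}
V_n=U_n+N_n .
\end{equation}

For $L\ge0$ let
\[
\sigma_L^2=\min_{\{a_i\}}E\Bigl(U_n-\sum_{i=1}^La_iV_{n-i}\Bigr)^2 .
\]
This sequence is non-increasing, and we denote its limit by
$\sigma_\infty^2$.

\medskip
\begin{theorem}\label{thm}
\textbf{(Predictive test channel \cite[Thm.~1]{ZKE})}
For every stationary source with spectrum $S$, and every distortion
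$D$ with water level $\theta$, the system
(\ref{filters})--(\ref{loop}) has
\begin{equation}\label{dist}
E(Y_n-X_n)^2=D .
\end{equation}
If moreover the source is Gaussian and $g$ is optimal, that is,
$EZ_n^2=\sigma_\infty^2$, then
\begin{equation}\label{rate}
I(Z_n;Z_n+N_n)
=\frac12\log\Bigl(1+\frac{\sigma_\infty^2}{\theta}\Bigr)=R(D).
\end{equation}
\end{theorem}
\medskip

The spectrum need only be integrable. It may be unbounded, and it may
vanish on a set of positive measure.

\section{Proof of Main Result}\label{proofsec}

Let $\{W_n\}$ be a zero-mean stationary Gaussian process with spectrum
$\max\{\theta-S,0\}$, independent of everything else. By
(\ref{dpcm}), the spectrum of $V$ is $GS+\theta$, and that of $Y-X$ is
$(1-G)^2S+G\theta$. Substituting (\ref{filters}) gives the following
table of spectra:
\[
\begin{array}{c|cccc}
 & Y-X & W & X+W & V\\ \hline
S>\theta & \theta & 0 & S & S\\
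S\le\theta & S & \theta-S & \theta & \theta
\end{array}
\]
The first column integrates to $D$ by (\ref{level}), which proves
(\ref{dist}). The first two columns add up to $\theta$, so
\begin{equation}\label{power}
D+EW_n^2=\theta .
\end{equation}
From now on the source is Gaussian. Since the last two columns agree,
\begin{equation}\label{law}
\{X_n+W_n\}\ \text{has the same law as}\ \{V_n\}.
\end{equation}

The next lemma bounds the RDF from both sides by the quantity
\[
J_n=h(V_1^n)-h(N_1^n)=h(V_1^n)-\frac n2\log(2\pi e\theta),
\]
which is finite because $V$ contains the white noise $N$.

\medskip
\begin{lemma}\label{lem}
(a) For all $n$, we have $nR_n(D)\ge J_n$.
(b) For each $d>D$ there is an $m$ such that
$nR_n(d)\le J_{n+2m}$ for all $n$.
\end{lemma}
\medskip

\begin{IEEEproof}
(a) Let $\tbX$ be any reconstruction of $\bX=X_1^n$ with
$E\|\bX-\tbX\|^2\le nD$, and take $\bW=W_1^n$ independent of
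$(\bX,\tbX)$. By (\ref{power}),
$E\|\bX+\bW-\tbX\|^2\le n\theta$. Therefore
\begin{align}
I(\bX;\tbX)&\ge I(\bX+\bW;\tbX)\nonumber\\
&\ge h(\bX+\bW)-h(\bX+\bW-\tbX)\nonumber\\
&\ge h(V_1^n)-\frac n2\log(2\pi e\theta)=J_n .\label{conv}
\end{align}
The first line is data processing. The second holds because
$h(\bX+\bW\,|\,\tbX)\le h(\bX+\bW-\tbX)$. The third uses (\ref{law})
and the fact that a white Gaussian vector has the largest entropy for
its power.

(b) By (\ref{dist}), we can approximate the post-filter by a finite
one, $\tX_k=\sum_{|i|\le m}b_iV_{k-i}$, so that
$E(\tX_k-X_k)^2\le d$. By stationarity the same coefficients work for
every $k$. Let $\bU,\bV,\bN$ be the blocks with time indices
$1-m,\ldots,n+m$. Then $\tX_1^n$ is a function of $\bV=\bU+\bN$, and
$\bN$ is independent of $(X_1^n,\bU)$. Hence
\begin{align*}
nR_n(d)&\le I(X_1^n;\tX_1^n)\le I(X_1^n,\bU;\bV)\\
&=h(\bV)-h(\bN)=J_{n+2m},
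\end{align*}
as claimed.
\end{IEEEproof}
\medskip

It remains to express $J_n$ through prediction. Given $V_1^L$, the
sample $V_{L+1}=U_{L+1}+N_{L+1}$ is Gaussian with variance
$\sigma_L^2+\theta$. By the chain rule,
\begin{equation}\label{chain}
\frac{J_n}{n}=\frac1n\sum_{L=0}^{n-1}
\frac12\log\Bigl(1+\frac{\sigma_L^2}{\theta}\Bigr)
\longrightarrow
\frac12\log\Bigl(1+\frac{\sigma_\infty^2}{\theta}\Bigr).
\end{equation}
Dividing both parts of Lemma~\ref{lem} by $n$ and letting
$n\to\infty$, we get, for every $d>D$,
\[
R(d)\le\frac12\log\Bigl(1+\frac{\sigma_\infty^2}{\theta}\Bigr)\le R(D).
\]
Since $R$ is continuous, letting $d\downarrow D$ gives the second
equality in (\ref{rate}).

For the first equality, note that $U$ and $V$ are jointly Gaussian.
The optimal predictor is thus, almost surely, the projection of $U_n$
on the closed linear span of $V_n^-$, and so
$Z_n\sim\mathcal N(0,\sigma_\infty^2)$. Also, $N_n$ is independent of
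$(U_n,V_n^-)$, hence of $Z_n$. So $I(Z_n;Z_n+N_n)$ is the mutual
information of a scalar Gaussian channel with signal-to-noise ratio
$\sigma_\infty^2/\theta$. This proves Theorem~\ref{thm}.
\hfill$\blacksquare$

\section{Consequences of the Proof}\label{props}

\textbf{Why the added noise costs nothing.}
The table explains the choice of $W$. It occupies only the band that
the filters discard, so adding it hides nothing that the
reconstruction uses. It also completes the error spectrum to the
constant $\theta$, and a white error is what the SLB needs in order to
be tight. When $S\ge\theta$ everywhere, $W$ vanishes and (\ref{conv})
is the ordinary SLB.

\textbf{The two classical formulas.}
The same converse gives the slope of the RDF, and integrating the
slope recovers the two theorems on which the earlier proofs relied.
The value of the slope is classical \cite{Berger}, and the integration
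is in the spirit of the relation between mutual information and
estimation error \cite{GSV}.

\medskip
\begin{corollary}
Formulas (\ref{wf}) and (\ref{ks}) hold for every stationary Gaussian
source with spectrum $S$.
\end{corollary}
\medskip

\begin{IEEEproof}
Repeat (\ref{conv}) for a channel of any distortion $d>0$. The only
change is that the error power $\theta$ becomes $\theta+d-D$. By
(\ref{chain}) and (\ref{rate}),
\begin{align}
R(d)&\ge R(D)-\frac12\log\Bigl(1+\frac{d-D}{\theta}\Bigr)\nonumber\\
&\ge R(D)-\frac{d-D}{2\theta}.\label{tangent}
\end{align}
For $t>0$ put $\Delta(t)=\int\min\{S,t\}\,df$ and
$\phi(t)=R(\Delta(t))$. Applying (\ref{tangent}) at two water levels
$t<s$ gives
\[
\frac{\Delta(s)-\Delta(t)}{2s}\le\phi(t)-\phi(s)
\le\frac{\Delta(s)-\Delta(t)}{2t}.
\]
Now $\Delta(t)=\int_0^t\mu(u)\,du$, where $\mu(u)\le1$ is the measure
of $\{f:S>u\}$. So $\phi$ is locally Lipschitz, and
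$\phi'(t)=-\mu(t)/(2t)$ almost everywhere. By (\ref{rate}),
$0\le\phi(t)\le\frac12\log(1+\sigma_X^2/t)$, which tends to zero as
$t\to\infty$. Integrating and exchanging the order of integration,
\[
R(D)=\int_\theta^\infty\frac{\mu(t)}{2t}\,dt
=\int\frac12\log\frac{\max\{S,\theta\}}{\theta}\,df ,
\]
which is (\ref{wf}).

Next let $A$ range over the filters
$1-\sum_{i=1}^La_ie^{-j2\pi fi}$, with $L$ arbitrary. The process $V$
has spectrum $\max\{S,\theta\}$ and one-step prediction error
$\sigma_\infty^2+\theta$. Thus (\ref{rate}) and (\ref{wf}) give
\[
\inf_A\int|A|^2\max\{S,\theta\}\,df=\exp\int\log\max\{S,\theta\}\,df .
\]
Take the infimum of both sides over $\theta>0$. On the left the two
infima commute, and on both sides monotone convergence replaces
$\max\{S,\theta\}$ by $S$. The result is (\ref{ks}), with
$\exp(-\infty)=0$.
\end{IEEEproof}

\section{Summary}

The output of the optimal prediction loop is, in law, the source plus
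an independent noise of power $\theta-D$. Read as a noisy version of
the source, it bounds the RDF from below through the SLB. Read as the
output of a test channel, it bounds the RDF from above. Both bounds
equal its entropy rate minus that of the loop noise, and the chain
rule turns this difference into the scalar mutual information. The
optimality of the predictive test channel at all distortion levels
therefore follows without evaluating any logarithmic spectral
integral.

\end{document}
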